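\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\enc}{\mathsf{Enc}}
\newcommand{\dec}{\mathsf{Dec}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\GV}{R_{\mathsf{GV}}}
\newcommand{\LP}{R_{\mathsf{LP}}}
\newcommand{\Cd}{C^{\mathsf{det}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}[section]

\title{Causal Erasure Channels Require Randomized Encoders}
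\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A causal erasure channel reads an $n$-bit codeword from left to right and erases up to $pn$ of its bits, deciding on each bit without seeing the later ones. For $0<p<1/2$ the capacity is $1-2p$, by results of Bassily and Smith and of Chen, Jaggi and Langberg. The known optimal codes are randomized, and Dey, Jaggi, Langberg and Sarwate asked whether deterministic codes can reach the same rate.

We prove that they cannot, and we determine up to a constant factor how much randomness is needed.
\begin{itemize}
\item The deterministic capacity, under average error, is strictly below $1-2p$ for every $p\in(0,1/2)$. The analogous separation holds for causal bit flips.
\item Deterministic codes achieve rate $1-p\log_2(9/2)$ for $p\le 3/7$, and they beat the Bassily--Smith lower bound for every $p\in(0,1/2)$. Our rate is the exact deterministic capacity if the Gilbert--Varshamov bound is asymptotically tight.
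\item Rate $1-2p$ can be approached if and only if the number of random bits is unbounded. At a small gap $\epsilon$ from capacity and with error $\eta\to0$, the number required is $\Theta(\log\frac1\epsilon\cdot\log\frac1\eta)$.
\end{itemize}
\end{abstract}

\section{Introduction}

In the two classical models of erasures, an encoder gains nothing by tossing private coins. Deterministic codes already achieve capacity against random erasures. A fully adversarial channel sees the whole codeword before it acts, so coins hide nothing from it.

Causal channels, studied for erasures by Bassily and Smith~\cite{BS}, lie between these models. Such a channel is adversarial, but its decision on bit $i$ depends only on bits $1,\dots,i$. Bassily and Smith proved that the capacity $C_p$ satisfies $R_L(p)\le C_p\le 1-2p$ for $p\le1/2$, where
\[
R_L(p)=1-\frac{p}{\log(4/3)}\approx 1-2.409\,p\qquad\text{for }p\le p_1\approx0.384 ,
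\]
and $R_L(p)$ is given implicitly for larger $p$. (Logarithms are binary.) Chen, Jaggi and Langberg~\cite{CJL} then proved that $C_p=1-2p$.

The two constructions use randomness differently. The decoder of~\cite{BS} recovers the encoder's coins. As noted there, the coins can therefore be taken from a uniform message, which makes the code deterministic. The encoder of~\cite{CJL} spends a linear number of coins, and the channel can prevent some of them from being recovered. In this paper we study $\Cd_p$, the capacity of deterministic codes under average error, and the number of coins needed to exceed it.

\paragraph{Our Results.}
Let $R^*(\delta)$ be the optimal asymptotic rate of binary codes with relative distance $\delta$, and let $\GV(\delta)=1-H(\delta)$ be the Gilbert--Varshamov (GV) lower bound on it. Put
\[
\delta_p=\max\Big\{\frac13,\ \frac{3p-1}{2p}\Big\}.
\]
Our main results are an upper bound (Theorem~\ref{thm:upper}) and a lower bound (Theorem~\ref{thm:lower}) on the tradeoff between rate, error and randomness. For deterministic codes they give the following.

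\begin{corollary}\label{cor:det}
For every $p\in(0,1/2)$,
\[
R_L(p)<1-3p+2p\big(\delta_p+\GV(\delta_p)\big)\le \Cd_p\le 1-3p+2p\inf_{\delta_p\le\delta<1/2}\big(\delta+R^*(\delta)\big)<1-2p .
\]
The lower bound equals $1-p\log(9/2)\approx1-2.170\,p$ for $p\le3/7$. The upper bound is less than $1-2.05\,p$ for $p\le 8/17$.
\end{corollary}

\begin{table}[h]
\centering
\begin{tabular}{c|cccc}
$p$ & lower bound of \cite{BS} & new lower bound & new upper bound & $1-2p$\\ \hline
0.10 & 0.759 & 0.783 & 0.795 & 0.8\\
0.30 & 0.277 & 0.349 & 0.385 & 0.4\\
0.45 & 0.009 & 0.032 & 0.077 & 0.1
\end{tabular}
\caption{Unconditional bounds on $\Cd_p$, rounded.}
\end{table}

The loss from determinism is most pronounced near $p=1/2$. At $p=1/2-x$ we have $C_p=2x$, while Corollary~\ref{cor:det} and the linear programming bound place $\Cd_p$ between $\Omega(x^2)$ and $O(x^2\log\frac1x)$. Yet very few coins recover the loss.

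\begin{corollary}\label{cor:coins}
Fix $p\in(0,1/2)$.
\begin{enumerate}
\item If $r_n\to\infty$, however slowly, then every rate below $1-2p$ is achievable with at most $r_n$ random bits, even under maximum error. With a bounded number of random bits, the capacity under average error is $\Cd_p$.
\item There is a constant $\rho_p>1$, which may be taken to be $21$ for $p\le8/17$, with the following property. Let $0<\epsilon<1-2p$ and $0<\eta<1$, and let $n$ be large. The least number $r$ of random bits used by a code with rate at least $1-2p-\epsilon$ and average error at most $\eta$ satisfies
\[
\Big\lfloor\log_{\rho_p}\Big(1+\frac p\epsilon\Big)\Big\rfloor\log\frac1\eta-O(1)\ \le\ r\ \le\ \Big\lfloor\log_{6.88}\Big(1+\frac p\epsilon\Big)\Big\rfloor\log\frac1\eta+O(1).
\]
The $O(1)$ terms depend only on $p$ and $\epsilon$.
\end{enumerate}
\end{corollary}

For example, if $p\le8/17$ and $p/46\le\epsilon\le p/20$, the two bounds give $r=\log\frac1\eta\pm O(1)$. Our method also shows that deterministic codes miss the capacity of causal bit-flip channels for every $p\in(0,1/4)$ (Theorem~\ref{thm:flip}).

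We do not determine $\Cd_p$ unconditionally. The remaining gap is tied to the rate--distance problem in both directions.
\begin{itemize}
\item Our bounds coincide whenever $R^*(\delta_p)=\GV(\delta_p)$. Improving our lower bound at a single $p$ would therefore improve the rate of the GV bound.
\item A code of relative distance $1/2-x$ corrects any $(1/2-2x)n$ erasures. Proving our lower bound optimal for all $p$ would therefore give $R^*(1/2-x)=O(x^2)$, which is a well-known open problem.
\end{itemize}

\paragraph{Previous Work.}
Causal bit-flip channels were studied in \cite{LJD,HL,DJLS13}, and causal erasure channels in~\cite{BS}. Both capacities were determined in~\cite{CJL} for randomized encoders. Li et al.~\cite{LKJLS} gave efficient randomized codes for erasures.

Dey, Jaggi, Langberg and Sarwate~\cite{DJLS16} considered an erasure channel whose view is delayed by one bit. There, randomized codes achieve $1-p$ and deterministic codes achieve at most $1-2p$. They asked whether deterministic codes achieve $1-2p$ when there is no delay~\cite[Section 1.1]{DJLS16}, and Corollary~\ref{cor:det} answers this question. To our knowledge, the best earlier bounds on $\Cd_p$ were those of~\cite{BS}.

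For $R^*$ itself, the known improvements of the GV bound increase the code size only by polynomial factors~\cite{JV,Sag}. The upper bounds of~\cite{MRRW} were recently improved (see \cite{AG,Barg}), and any such improvement can be substituted into Corollary~\ref{cor:det}.

\paragraph{Techniques.}
Our upper bound starts from the wait-and-push attack of \cite{LJD,DJLS13,BS}, but applies it \emph{below} capacity. A code that withstands this attack must make its message guessable at about time $(1-2p)n$. If the code is deterministic, the channel can then predict the rest of the codeword. On that part it is fully adversarial, so the linear programming bound applies in place of the Plotkin bound. If the code has few coins, the channel can still predict one of several blocks. To exploit this we extend the Fourier proof of the linear programming bound, due to Friedman and Tillich~\cite{FT} and Navon and Samorodnitsky~\cite{NS}, to codewords with random tails.

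Our lower bound builds on the two-step analysis and the forbidden balls of \cite{HL,BS}. The systematic code of~\cite{BS} may expose its last message bits at time $Rn$. We withhold them until about time $(1-2p)n$, the latest time that the upper bound permits. For higher rates we borrow from~\cite{CJL} the use of fresh coins in successive blocks. Our blocks grow geometrically, which is why $O(\log\frac1\epsilon)$ of them suffice.

\section{System Model}\label{sec:model}

A \emph{$p$-bounded causal erasure channel} maps $\bx\in\{0,1\}^n$ to $\by\in\{0,1,\wedge\}^n$. Each $y_i\in\{x_i,\wedge\}$ is a function of $x_1,\dots,x_i$ and the channel's own coins. The number $\sharp(\by)$ of erasures is always at most $pn$. A binary word is \emph{consistent} with $\by$ if it agrees with $\by$ on the unerased positions. We write $\bx^t$ for the first $t$ symbols of $\bx$, $d$ for Hamming distance, $[N]=\{1,\dots,N\}$, and $x^+=\max\{x,0\}$.

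A \emph{code} consists of a map $\enc:\mU\times\mathcal S\to\{0,1\}^n$ and a possibly randomized decoder $\dec$. The encoder draws its second argument privately and uniformly. The code has \emph{rate} $\frac1n\log|\mU|$ and \emph{uses $r=\log|\mathcal S|$ random bits}. It is \emph{deterministic} if $r=0$.

Let $U$ be a uniform message, $\bX$ its codeword and $\bY$ the channel output. The \emph{average error} is the supremum of $\pr(\dec(\bY)\ne U)$ over all $p$-bounded causal channels, so the channel may depend on the code. The \emph{maximum error} takes the supremum over fixed messages as well. For deterministic codes only average error is of interest, since a channel that knows the message knows the codeword.

A rate $R$ is \emph{achievable} if there are codes of unbounded lengths, with rate at least $R$, whose error tends to zero. (Our constructions work for all large lengths.) The capacity $\Cd_p$ is the supremum of the rates achievable by deterministic codes under average error.

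Let $A(n,D)$ be the largest size of a binary code of length $n$ and distance at least $D$, and let $R^*(\delta)=\limsup_n\frac1n\log A(n,\delta n)$. For $0<\delta<1/2$, the GV bound and the first linear programming bound~\cite{MRRW} state that
\[
\GV(\delta)=1-H(\delta)\ \le\ R^*(\delta)\ \le\ \LP(\delta)=H\Big(\tfrac12-\sqrt{\delta(1-\delta)}\Big),
\]
where $H$ is the binary entropy function. We set $\GV(x)=0$ for $x\ge1/2$.

Both of our bounds divide the codeword in the same way.

\begin{definition}[Schedule]\label{def:schedule}
Let $p\in(0,1/2)$, let $\sigma>0$, and let $k\ge0$ be an integer. Put $\rho=1+1/\sigma$ and $\kappa=p/(\rho^{k+1}-1)$, and define
\[
\Phi_k(p,\sigma)=1-2p-\kappa,\qquad \tau_j=1-2p+2\kappa(\rho^j-1)\quad(0\le j\le k+1).
\]
Thus $\tau_0=1-2p$ and $\tau_{k+1}=1$. Let $\lambda_j=\tau_{j+1}-\tau_j$, $t_j=\lfloor\tau_jn\rfloor$ and $\ell_j=t_{j+1}-t_j$. In the \emph{$(p,\sigma,k)$-schedule}, the \emph{head} consists of positions $1,\dots,t_0$. For $0\le j\le k$, \emph{block $j$} consists of positions $t_j+1,\dots,t_{j+1}$.
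\end{definition}

Since $\sigma\lambda_j=2\kappa\rho^j$, every $j\in\{0,\dots,k\}$ satisfies
\begin{equation}\label{eq:balance}
\tau_j-\Phi_k(p,\sigma)+\frac{1-\sigma}{2}\,\lambda_j+\frac{1-\tau_{j+1}}{2}=p .
\end{equation}
The left side will be the cost of attacking block $j$, so the schedule makes all blocks equally costly. Note that $\Phi_0(p,\sigma)=1-(2+\sigma)p$.

\section{Upper Bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $p\in(0,1/2)$ and $\delta\in[\delta_p,1/2)$, and let $k\ge0$ be an integer. Put $h=R^*(\delta)$ if $k=0$ and $h=\LP(\delta)$ if $k\ge1$. Suppose that $\sigma=1-2\delta-2h$ is positive. For every $R>\Phi_k(p,\sigma)$ there is $c>0$ such that, for all large $n$ and all $r\ge0$, every code of rate at least $R$ that uses $r$ random bits has average error at least
\[
c\cdot2^{-r/(k+1)} .
\]
\end{theorem}

The attack targets a block that the channel can predict. The channel first erases an interval ending just before this block, which leaves the decoder with many candidates. A packing bound supplies a candidate whose block is unusually close to the predicted one. The channel then erases the positions where this candidate differs from the transmitted word. Because $\sigma>0$, the saving inside the block exceeds the cost of keeping the extra candidates.

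We need four lemmas, all proved in Appendix~\ref{app:upper}. The first says that a reliable code gives away its message early.

\begin{lemma}\label{lem:guess}
If a code has average error $\eta$, then for every $t\le n$ there is a map $\hat u:\{0,1\}^t\to\mU$ with
\[
\pr\big(\hat u(\bX^t)=U\big)\ge1-\frac{n-t}{2pn}-2\eta .
\]
\end{lemma}

The second says that a code with few coins then has a predictable block.

\begin{lemma}\label{lem:block}
Suppose that a code uses $r$ random bits and that $\pr(\hat u(\bX^{t_0})=U)\ge\beta$ for some map $\hat u$. Put $\theta=2^{-r/(k+1)}$. There is an index $j\in\{0,\dots,k\}$ and, for each $v\in\{0,1\}^{t_j}$, a message $u_v$, a string $\bb_v\in\{0,1\}^{\ell_j}$ and a weight $w_v\ge0$ with the following properties. If
\[
\mE_v=\{\bX^{t_j}=v,\ U=u_v,\ \text{block $j$ of $\bX$ equals }\bb_v\},
\]
then
\[
w_v\le\pr(\mE_v),\qquad \sum_vw_v\ge\frac{\beta\theta}{k+1},\qquad \sum_{v:\,u_v=u}w_v\le\frac{\theta}{|\mU|}\quad\text{for every }u\in\mU .
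\]
\end{lemma}

The third is the packing bound. It has to cover the unpredictable tail after the block, because a code might give distant tails to candidates with close blocks.

\begin{lemma}\label{lem:pack}
Fix $\delta\in(0,1/2)$ and $\gamma>0$. The following holds for all large $\ell$ and all $\ell'\ge0$. Let $\bb_1,\dots,\bb_m\in\{0,1\}^\ell$, and let $\bZ_1,\dots,\bZ_m$ be independent random strings in $\{0,1\}^{\ell'}$. If
\[
d(\bb_i,\bb_j)+\E\, d(\bZ_i,\bZ_j)>(\delta+\gamma)\ell+\ell'/2\qquad\text{for all }i\ne j,
\]
then $m\le(\ell+\ell'+1)\,2^{\ell\LP(\delta)}$.
\end{lemma}

The fourth pairs up candidates symmetrically, so that the decoder cannot tell which member of a pair was sent.

\begin{lemma}\label{lem:match}
Consider a finite graph with vertex weights $w_v\ge0$ in which every independent set has weight at most $W$. There is a symmetric function $\mu\ge0$, supported on ordered pairs of adjacent vertices, such that $\sum_{v'}\mu(v,v')\le w_v$ for all $v$ and $\sum_{v,v'}\mu(v,v')\ge\sum_vw_v-W$.
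\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:upper}:}
Choose $\gamma>0$ so small that $p'=p-3\gamma$ is positive and $\Phi=\Phi_k(p',\sigma)$ satisfies $R\ge\Phi+\gamma$. We use the $(p',\sigma,k)$-schedule and prove the theorem with $c=\gamma^2/(2k+2)$.

We may assume that the average error is at most $\gamma$. Since $n-t_0\le2p'n+1$, Lemma~\ref{lem:guess} gives a guess at time $t_0$ that is correct with probability at least $3\gamma/p-2\gamma-o(1)\ge\gamma$. Apply Lemma~\ref{lem:block} with $\beta=\gamma$ to obtain $j$ and $(u_v,\bb_v,w_v)$. We call the last $\ell'=n-t_{j+1}$ positions the \emph{tail}.

Put $a=\lfloor(\Phi-h\lambda_j)n\rfloor$. Then $a\le t_j$, because $\Phi<\tau_0$. To see that $a\ge0$, use \eqref{eq:balance} with $(1-\sigma)/2=\delta+h$:
\[
\Phi-h\lambda_j=\frac{1+\tau_j}2-\Big(\frac12-\delta\Big)\lambda_j-p'\ \ge\ 1-2p'-(1-2\delta)p'\ \ge\ 0 .
\]
The first inequality uses $\tau_j\ge1-2p'$ and $\lambda_j\le2p'$. The second uses $\delta\ge\delta_p$ and $p'<p$.

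\emph{Pairing the prefixes.}
Form a graph on the prefixes $v$ with $w_v>0$. Let $Q_v$ be the law of the tail given $\mE_v$, and take independent $\bZ_v\sim Q_v$. Join $v$ and $v'$ if they agree in their first $a$ bits, $u_v\ne u_{v'}$, and
\begin{equation}\label{eq:edge}
d(\bb_v,\bb_{v'})+\E\,d(\bZ_v,\bZ_{v'})\le(\delta+\gamma)\ell_j+\ell'/2 .
\end{equation}

Given an independent set, keep one vertex for each message that occurs in it. Any two kept vertices with the same first $a$ bits violate \eqref{eq:edge}. Hence at most $2^{h\ell_j+o(n)}$ kept vertices share their first $a$ bits. For $k\ge1$ this is Lemma~\ref{lem:pack}. For $k=0$ the tail is empty, and it follows from the definition of $R^*$.

So the independent set involves at most $2^{a+h\ell_j+o(n)}\le2^{\Phi n+o(n)}$ messages. Each message carries weight at most $\theta2^{-Rn}$, so the set has weight at most $\theta2^{-\gamma n+o(n)}$. For large $n$, Lemma~\ref{lem:match} gives $\mu$ with
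\begin{equation}\label{eq:mass}
\sum_{v,v'}\mu(v,v')\ge\frac{\gamma\theta}{2(k+1)} .
\end{equation}

\emph{The attack.}
The channel acts as follows, and stops erasing if its budget runs out.
\begin{enumerate}
\item It passes positions $1,\dots,a$ and erases positions $a+1,\dots,t_j$.
\item It now knows $v=\bX^{t_j}$. If $v$ is a vertex, it selects a neighbor $v'$ with probability $\mu(v,v')/\pr(\mE_v)$. These probabilities sum to at most $1$. If no neighbor is selected, it erases nothing further.
\item In block $j$ it erases the positions where $\bb_v$ and $\bb_{v'}$ differ.
\item It draws $\bz'\sim Q_{v'}$ and erases the tail positions where the transmitted bit differs from $\bz'$.
\end{enumerate}
This channel is causal.

\emph{Analysis.}
Let $(v,v',\bz,\bz')$ denote the outcome in which $\mE_v$ occurs, the channel selects $v'$ and $\bz'$, and the true tail is $\bz$. Its probability is $\mu(v,v')Q_v(\bz)Q_{v'}(\bz')$. It calls for
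\[
t_j-a+d(\bb_v,\bb_{v'})+d(\bz,\bz')
\]
erasures, and we call it \emph{affordable} if this number is at most $pn$. Fix adjacent $v,v'$. By \eqref{eq:edge} and \eqref{eq:balance}, the mean of this number over $\bz,\bz'$ is at most
\[
\Big(\tau_j-\Phi+(h+\delta)\lambda_j+\frac{1-\tau_{j+1}}2+\gamma\Big)n+O(1)=(p'+\gamma)n+O(1)\le(p-\gamma)n .
\]
By Markov's inequality, the affordable outcomes have total probability at least $\frac\gamma p\sum_{v,v'}\mu(v,v')$.

If $(v,v',\bz,\bz')$ is affordable, so is $(v',v,\bz',\bz)$. These two outcomes have the same probability and produce the same received word, but their messages differ. Any decoder therefore errs on at least half of their combined probability. By \eqref{eq:mass} and $p<1/2$, the average error is at least $\gamma^2\theta/(2k+2)$. \qed

\medskip
The same plan works for causal channels that flip, rather than erase, at most $pn$ bits. For $0<p<1/4$, their capacity with randomized encoders is \cite{DJLS13,CJL}
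\begin{equation}\label{eq:flip}
C^{\mathsf{flip}}_p=\min_{0\le q\le p}\ \alpha(q)\Big(1-H\Big(\frac q{\alpha(q)}\Big)\Big),\qquad\alpha(q)=1-4(p-q).
\end{equation}

\begin{theorem}\label{thm:flip}
For every $p\in(0,1/4)$, the capacity of $p$-bounded causal bit-flip channels for deterministic codes under average error is strictly less than $C^{\mathsf{flip}}_p$.
\end{theorem}

The proof is in Appendix~\ref{app:upper}.

\section{Lower Bound}\label{sec:lower}

The function $f(x)=x+\GV(x)$ decreases on $[0,1/3]$ and strictly increases on $[1/3,1]$. It satisfies $f(1/3)=\log(4/3)$ and $f(1/2)=1/2$, so that $1-2f(1/3)=\log(9/8)$. Define
\[
R_0(p)=\Phi_0\big(p,\,1-2f(\delta_p)\big),\qquad R_k(p)=\Phi_k\big(p,\log(9/8)\big)\quad(k\ge1).
\]
These functions are continuous in $p$, and $R_k(p)\to1-2p$ as $k\to\infty$. Explicitly,
\[
R_0(p)=1-3p+2pf(\delta_p)=\begin{cases}1-p\log(9/2),&0<p\le3/7,\\ 2p\,\GV(\delta_p),&3/7\le p<1/2.\end{cases}
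\]

\begin{theorem}\label{thm:lower}
Let $p\in(0,1/2)$, let $k\ge0$ be an integer, and let $0<R<R_k(p)$. There are $K,\gamma>0$ such that the following holds for all large $n$ and every positive integer $N$ with $N^{k+1}\le2^{\gamma n}$.

There is a code with messages $(m,s_0)\in\mM\times[N]$, where $|\mM|=\lceil2^{Rn}\rceil$, and coins $(s_1,\dots,s_k)\in[N]^k$. For every $m\in\mM$ and every $p$-bounded causal erasure channel, if $s_0,\dots,s_k$ are independent and uniform, the decoder recovers $(m,s_0)$ with probability at least $1-K/N$.
\end{theorem}

For $k=0$ the code is deterministic, and its average error can be made exponentially small. The guarantee then has the same form as in~\cite{BS}, at a higher rate.

\begin{claim}\label{cl:compare}
$R_0(p)>R_L(p)$ for every $p\in(0,1/2)$.
\end{claim}

This claim and the two lemmas below are proved in Appendix~\ref{app:lower}.

We fix the parameters first. Choose $p'\in(p,1/2)$ with $R<R_k(p')$. Put $\delta=\delta_{p'}$ if $k=0$ and $\delta=1/3$ otherwise, and let $\sigma=1-2f(\delta)>0$. Then $R_k(p')=\Phi_k(p',\sigma)$. We use the $(p',\sigma,k)$-schedule. Choose $\gamma>0$ with
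\begin{equation}\label{eq:gamma}
R+5\gamma\le R_k(p'),\qquad 5\gamma+2(k+1)\sqrt\gamma<p'-p,\qquad 5\gamma\le2p'\,\GV\Big(\frac p{2p'}\Big),
\end{equation}
and put $K_0=\lceil5/\gamma\rceil$.

\begin{definition}[The code]
The codeword of $(m,s_0,\dots,s_k)$ is
\[
\big(\bc(m),\ \bc_0(m,s_0),\ \bc_1(m,s_0,s_1),\ \dots,\ \bc_k(m,s_0,\dots,s_k)\big).
\]
Here $\bc(m)$ fills the head and $\bc_j(\cdot)$ fills block $j$. All these strings are drawn independently and uniformly when the code is designed. The decoder outputs the lexicographically first pair $(m,s_0)$ that has a codeword consistent with the received word.
\end{definition}

Following~\cite{BS}, we distinguish two kinds of error. In a \emph{type-I error} the decoder outputs a wrong $m$. In a \emph{type-II error} it outputs the right $m$ with a wrong $s_0$.

\subsection{Type-I Errors}

Let $\by\in\{0,1,\wedge\}^{t_j}$ be a possible channel output before block $j$. Define
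\[
\Delta(\by)=Rn-t_j+\sharp(\by).
\]
This is, roughly, the number of bits of $m$ that the decoder still lacks. Let $\mL(m,\by)$ be the set of $m'\ne m$ that have a codeword whose first $t_j$ bits are consistent with $\by$.

\begin{definition}[Forbidden set]
The set $\mF(m,\by)$ consists of all $\bb\in\{0,1\}^{\ell_j}$ such that
\[
\ell_j\,\GV\big(d(\bb,\bb')/\ell_j\big)\ge\Delta(\by)^++5\gamma n
\]
for some $\bb'=\bc_j(m',s_0',\dots,s_j')$ with $m'\in\mL(m,\by)$.
\end{definition}

Whatever the channel has done so far, only a constant number of values of $s_j$ lead into the forbidden set.

\begin{lemma}\label{lem:typeI}
With probability $1-o(1)$ over the choice of the code, the following holds for all $j$, $m$, $s_0,\dots,s_{j-1}$ and $\by\in\{0,1,\wedge\}^{t_j}$. Fewer than $K_0$ values $s_j\in[N]$ satisfy $\bc_j(m,s_0,\dots,s_j)\in\mF(m,\by)$.
\end{lemma}

\subsection{Type-II Errors}

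Call $s_0$ \emph{confusable for $m$} if, for some $s_0'<s_0$, a codeword of $(m,s_0)$ and a codeword of $(m,s_0')$ are within distance $pn$. Because the decoder outputs the first consistent pair, a type-II error can occur only when $s_0$ is confusable.

\begin{lemma}\label{lem:typeII}
With probability $1-o(1)$ over the choice of the code, every $m$ has fewer than $K_0$ confusable values.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:lower}}

Fix a code that satisfies both lemmas. Fix $m$, a channel, and the channel's coins. By causality, $\bY^{t_j}$ is a function of $s_0,\dots,s_{j-1}$, so it is independent of $s_j$. Hence block $j$ lies in $\mF(m,\bY^{t_j})$ with probability at most $K_0/N$.

Thus, with probability at least $1-(k+2)K_0/N$, no block lies in its forbidden set and $s_0$ is not confusable. We show that decoding then succeeds, which proves the theorem with $K=(k+2)K_0$.

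Only type-I errors remain. Suppose that a codeword of some $m'\ne m$ is consistent with $\bY$. Let $\Delta_j=\Delta(\bY^{t_j})$, and let $\xi_j\ell_j$ be the number of erasures in block $j$. For every $j$ we have $m'\in\mL(m,\bY^{t_j})$, and the two codewords differ in at most $\xi_j\ell_j$ positions of block $j$. Since $\GV$ is nonincreasing and block $j$ is not forbidden,
\begin{equation}\label{eq:key}
\ell_j\,\GV(\xi_j)<\Delta_j^++5\gamma n\qquad(0\le j\le k).
\end{equation}
Pinsker's inequality gives $\GV(x)\ge2(1/2-x)^2$ for $x\le1/2$. So \eqref{eq:key} implies
\begin{equation}\label{eq:half}
\xi_j\ell_j\ge\ell_j/2-2\sqrt\gamma\,n\qquad\text{whenever }\Delta_j\le0 .
\end{equation}

Suppose first that $\Delta_j\le0$ for all $j$. The blocks have total length at least $2p'n$, so \eqref{eq:half} and \eqref{eq:gamma} give $\sharp(\bY)\ge(p'-2(k+1)\sqrt\gamma)n>pn$. This is impossible.

Otherwise, let $j$ be the largest index with $\Delta_j>0$. We claim that $f(\xi_j)\ge f(\delta)$. If $\delta=1/3$, this holds because $1/3$ minimizes $f$. If $\delta>1/3$, then $k=j=0$ and $R_0(p')=2p'\GV(\delta)$. Since $\Delta_0\le Rn$ and $\ell_0\ge2p'n$, \eqref{eq:key} and \eqref{eq:gamma} give $\GV(\xi_0)<\GV(\delta)$. Hence $\xi_0>\delta$, and the claim follows.

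There are $t_j-Rn+\Delta_j$ erasures before block $j$. Applying \eqref{eq:half} to the later blocks, and then \eqref{eq:key} to block $j$, we obtain
\begin{align*}
\sharp(\bY)&\ge t_j-Rn+\Delta_j+\xi_j\ell_j+\frac{n-t_{j+1}}2-2k\sqrt\gamma\,n\\
&\ge t_j-Rn+\ell_jf(\xi_j)+\frac{n-t_{j+1}}2-(5\gamma+2k\sqrt\gamma)n\\
&\ge\Big(\tau_j-\Phi_k(p',\sigma)+\frac{1-\sigma}2\lambda_j+\frac{1-\tau_{j+1}}2-5\gamma-2k\sqrt\gamma\Big)n-O(1).
\end{align*}
By \eqref{eq:balance}, the last line equals $(p'-5\gamma-2k\sqrt\gamma)n-O(1)$. By \eqref{eq:gamma} this exceeds $pn$ for large $n$, which is again impossible. \qed

\subsection{Proofs of Corollaries~\ref{cor:det} and~\ref{cor:coins}}

Let $\sigma_{\mathsf{LP}}(\delta)=1-2\delta-2\LP(\delta)$. We have $\LP(1/2-x)\le H(2x^2)=o(x)$ as $x\to0$. Hence for every $p$ there is $\delta\in[\delta_p,1/2)$ with $\sigma_{\mathsf{LP}}(\delta)>0$. If $p\le8/17$ we may take $\delta=7/16$. Then $\LP(\delta)<H(1/254)<0.0375$, so $\sigma_{\mathsf{LP}}(\delta)>1/20$. Corollary~\ref{cor:det} now follows from Claim~\ref{cl:compare} and from Theorems~\ref{thm:upper} and~\ref{thm:lower} with $k=0$.

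For part 1 of Corollary~\ref{cor:coins}, let $0<R<1-2p$ and choose $k$ with $R<R_k(p)$. Apply Theorem~\ref{thm:lower} with $s_0$ treated as a coin. Let $N$ be a power of two that tends to infinity slowly enough that $(k+1)\log N\le\min\{r_n,\gamma n\}$. The maximum error then tends to zero. Conversely, fixing the coins of a code multiplies its average error by at most $2^r$, so bounded $r$ gives no rate above $\Cd_p$.

For the lower bound in part 2, take $\delta$ as above and any $\rho_p>1+1/\sigma_{\mathsf{LP}}(\delta)$. Put $k+1=\lfloor\log_{\rho_p}(1+p/\epsilon)\rfloor$, which we may assume is positive. Then $1-2p-\epsilon>\Phi_k(p,\sigma_{\mathsf{LP}}(\delta))$. Theorem~\ref{thm:upper}, together with $R^*\le\LP$ when $k=0$, gives $r\ge(k+1)\log(c/\eta)$.

For the upper bound, put $k=\lfloor\log_{6.88}(1+p/\epsilon)\rfloor$. Since $1+1/\log(9/8)>6.88$, we have $1-2p-\epsilon<\Phi_k(p,\log(9/8))\le R_k(p)$. Apply Theorem~\ref{thm:lower} with $N$ the least power of two that is at least $K/\eta$. \qed

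\appendix

\section{Proofs of Section~\ref{sec:upper}}\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:guess}}

Consider the following channel. It passes the first $t$ bits and draws $(U',\bX')$ from the conditional law of $(U,\bX)$ given $\bX^t$. It then erases the positions where $\bX$ and $\bX'$ differ, as long as its budget lasts.

Given $\bX^t$, the pairs $(U,\bX)$ and $(U',\bX')$ are independent and identically distributed. Two such bits differ with probability at most $1/2$, so $\E\,d(\bX,\bX')\le(n-t)/2$. By Markov's inequality, the event $B=\{d(\bX,\bX')\le pn\}$ has probability at least $1-(n-t)/(2pn)$.

Exchanging the two pairs preserves their joint law, and on $B$ it preserves the output. Hence $\eta\ge\frac12\pr(B,\,U\ne U')$, and so $\pr(U=U')\ge\pr(B)-2\eta$. The most likely message given $\bX^t$ equals $U$ with probability at least $\pr(U=U')$. \qed

\subsection{Proof of Lemma~\ref{lem:block}}

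For each $j$ and each $v\in\{0,1\}^{t_j}$, put $u_v=\hat u(v^{t_0})$. Let $\bb_v$ be a most likely value of block $j$ given $U=u_v$ and $\bX^{t_j}=v$, chosen arbitrarily if this event has probability zero. Define
\[
\beta(u)=\pr\big(\hat u(\bX^{t_0})=u\mid U=u\big),\qquad a_j(u)=\sum_{v\in\{0,1\}^{t_j}:\,u_v=u}\pr(\mE_v\mid U=u).
\]

Condition on $U=u$. Let $P_j$ be the conditional probability, given $\bX^{t_j}$, of the value that block $j$ actually takes. Every possible codeword of $u$ has probability at least $2^{-r}$, so $P_0P_1\cdots P_k\ge2^{-r}$. Hence $\sum_jP_j\ge\theta$.

Given $\bX^{t_j}$, the mean of $P_j$ is at most the probability of the most likely value of block $j$. Therefore
\[
a_j(u)\ge\E\big[\mathbf 1\{\hat u(\bX^{t_0})=u\}\,P_j\ \big|\ U=u\big].
\]
Summing over $j$ gives $\sum_ja_j(u)\ge\theta\beta(u)$. Since $\beta(u)\le1$, it follows that $\sum_j\min\{a_j(u),\theta\}\ge\theta\beta(u)$.

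Averaging over $u$, we find an index $j$ with $\E\min\{a_j(U),\theta\}\ge\beta\theta/(k+1)$. For this $j$, put $w_v=\pr(\mE_v)\min\{1,\theta/a_j(u_v)\}$, with $w_v=0$ if $\pr(\mE_v)=0$. The prefixes with $u_v=u$ have total weight $\min\{a_j(u),\theta\}/|\mU|$, and all three properties follow. \qed

\subsection{Proof of Lemma~\ref{lem:pack}}

We follow the eigenfunction method of \cite{FT,NS}, with one extra term for the tails. Let $\omega=\frac12-\sqrt{\delta(1-\delta)}$, so that $2\sqrt{\omega(1-\omega)}=1-2\delta$. View the subsets of $[\ell]$ as the vertices of the Hamming cube, with adjacency matrix $A$. Let $\mathcal B$ be the family of subsets of size at most $\omega\ell$. Then $|\mathcal B|\le2^{\ell H(\omega)}=2^{\ell\LP(\delta)}$.

Let $\Lambda$ be the largest eigenvalue of the subgraph induced on $\mathcal B$. Let $\varphi\ge0$ be a corresponding unit eigenvector, extended by zero outside $\mathcal B$. Then $A\varphi\ge\Lambda\varphi$ pointwise.

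If $e_i$ is the normalized indicator vector of the sets of size $i$, then $\langle e_i,Ae_{i+1}\rangle=\sqrt{(i+1)(\ell-i)}$. The Rayleigh quotient of the sum of the $e_i$ with $\omega\ell-\sqrt\ell\le i\le\omega\ell$ therefore shows that
\[
\Lambda\ge(1-2\delta-o(1))\,\ell .
\]

Write bits as $\pm1$ and put $\bz_i=\E\bZ_i\in[-1,1]^{\ell'}$. For large $\ell$, the hypothesis gives
\begin{equation}\label{eq:inner}
\langle\bb_i,\bb_j\rangle+\langle\bz_i,\bz_j\rangle<(1-2\delta-2\gamma)\ell\le\Lambda-1\qquad(i\ne j).
\end{equation}
For $\bx\in\{\pm1\}^\ell$, let $\chi_T(\bx)=\prod_{s\in T}x_s$, and define
\[
F(\bx)=\sum_T\varphi(T)\chi_T(\bx),\qquad G(\bx)=(x_1+\dots+x_\ell-\Lambda)F(\bx).
\]
The Fourier coefficients of $G$ are the entries of $A\varphi-\Lambda\varphi$. So $F$, $G$, $F^2$ and $FG$ all have nonnegative Fourier coefficients. Any function $J$ with this property satisfies, for all real $c_1,\dots,c_m$,
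\[
\sum_{i,j}c_ic_jJ(\bb_i\bb_j)=\sum_T\widehat J(T)\Big(\sum_ic_i\chi_T(\bb_i)\Big)^2\ge\widehat J(\emptyset)\Big(\sum_ic_i\Big)^2\ge0,
\]
where $\bb_i\bb_j$ is the coordinatewise product.

Apply this with $c_i=1$ to $J=FG$ and to $J=F^2$, noting that $\widehat{F^2}(\emptyset)=1$. Apply it also to $J=F^2$ with $c_i=(\bz_i)_s$, for each $s\in[\ell']$. Adding all these inequalities gives
\[
m^2\le\sum_{i,j}F(\bb_i\bb_j)^2\big(\langle\bb_i,\bb_j\rangle+\langle\bz_i,\bz_j\rangle-\Lambda+1\big).
\]
By \eqref{eq:inner}, the terms with $i\ne j$ are at most zero. By Cauchy--Schwarz, $F(1,\dots,1)^2\le|\mathcal B|$. Hence $m^2\le m|\mathcal B|(\ell+\ell'+1)$. \qed

\subsection{Proof of Lemma~\ref{lem:match}}

By compactness, some symmetric $\mu\ge0$ on adjacent pairs has maximum total subject to $\sum_{v'}\mu(v,v')\le w_v$. If this inequality were strict at two adjacent vertices, we could increase $\mu$ on that edge. So the vertices where it is strict form an independent set. The other vertices contribute at least $\sum_vw_v-W$ to the total. \qed

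\subsection{Proof of Theorem~\ref{thm:flip}}

Call $(\tau,\nu,\delta)$ \emph{admissible} if $1-4p<\tau<1$, $\nu,\delta\in(0,1/2)$, and $\nu\tau+\delta(1-\tau)/2<p$. We first show that, for such a triple, deterministic codes achieve no rate
\begin{equation}\label{eq:fliprate}
R>\tau(1-H(\nu))+(1-\tau)R^*(\delta).
\end{equation}
Suppose that they do, and put $t=\lceil\tau n\rceil$.

Draw $(U',\bX')$ as in the proof of Lemma~\ref{lem:guess}. Obtain $\bY$ from $\bX$ by flipping, independently with probability $1/2$, each position where $\bX$ and $\bX'$ differ. The channel makes these flips as long as its budget lasts. We have $\E\,d(\bX,\bX')\le(1-\tau)n/2$ and $(1-\tau)/2<2p$. By the inequalities of Markov and Chebyshev, with probability $\Omega(1)$ the word $\bY$ is within distance $pn$ of both $\bX$ and $\bX'$. This event and the joint law are symmetric in the two pairs. Since the error is $o(1)$, we obtain as before a map $\hat u$ with $\pr(\hat u(\bX^t)=U)=\Omega(1)$. So the messages $u$ with $\hat u(\enc(u)^t)=u$ form a constant fraction of $\mU$.

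Take as vertices the pairs $(u,\by)$, where $u$ is such a message and $\by\in\{0,1\}^t$ satisfies $|d(\enc(u)^t,\by)-\nu t|\le n^{2/3}$. The weight of $(u,\by)$ is the probability that $U=u$ and that independent flips of probability $\nu$ turn $\bX^t$ into $\by$. The total weight is $\Omega(1)$, and each vertex has weight at most $2^{-Rn-tH(\nu)+o(n)}$.

Join $(u,\by)$ and $(u',\by)$ if $u\ne u'$ and the last $n-t$ bits of their codewords are within distance $\delta(n-t)$. For each edge, fix a word within distance $\lceil\delta(n-t)/2\rceil$ of both suffixes. An independent set has at most $2^{t+(n-t)R^*(\delta)+o(n)}$ vertices, so by \eqref{eq:fliprate} it has weight $o(1)$. Lemma~\ref{lem:match} gives $\mu$ with total $\Omega(1)$.

The channel now proceeds as follows, within its budget. It flips each of the first $t$ bits with probability $\nu$, producing $\by$. If $v=(\hat u(\bX^t),\by)$ is a vertex, it selects a neighbor $v'$ with probability $\mu(v,v')/w_v$. It then makes the flips that turn the predicted suffix into the word fixed for that edge. The event that $v$ is the true vertex and $v'$ is selected has probability $\mu(v,v')$, and by admissibility it needs at most $pn$ flips for large $n$. The two orientations of an edge give the same output and have different messages. So the error is $\Omega(1)$, a contradiction.

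It remains to choose the triple. The Elias--Bassalygo bound~\cite{Bas} states that $R^*(\delta)\le R_{\mathsf E}(\delta)$, where
\[
R_{\mathsf E}(\delta)=1-H\Big(\frac{1-\sqrt{1-2\delta}}2\Big)=\frac1{\ln2}\sum_{i\ge1}\frac{(1-2\delta)^i}{2i(2i-1)} .
\]
This function is continuous and convex, and it vanishes at $1/2$. Also $R_{\mathsf E}(2\nu)<1-H(\nu)$ for $0<\nu<1/4$, because $\sqrt{1-4\nu}<1-2\nu$.

Let $q$ attain the minimum in \eqref{eq:flip}. The objective has slope $-\infty$ at $0$, so $q>0$. Put
\[
\tau=1-4p,\qquad\nu=\frac q{\alpha(q)}\in\Big(0,\frac14\Big),\qquad\delta=\frac qp\cdot2\nu+\Big(1-\frac qp\Big)\cdot\frac12 .
\]
Then $\nu\tau+\delta(1-\tau)/2=p$. Decreasing $\delta$ slightly and then increasing $\tau$ by a sufficiently small amount makes the triple admissible. By continuity and convexity of $R_{\mathsf E}$, the deterministic capacity is therefore at most
\[
\tau(1-H(\nu))+4pR_{\mathsf E}(\delta)\le\tau(1-H(\nu))+4qR_{\mathsf E}(2\nu)<\alpha(q)(1-H(\nu))=C_p^{\mathsf{flip}} .
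\]
This proves the theorem. \qed

\section{Proofs of Section~\ref{sec:lower}}\label{app:lower}

We use the entropy bound on the volume of a Hamming ball in the following form. If $\mathbf B$ is uniform on $\{0,1\}^\ell$, $\bb'$ is fixed and $s>0$, then
\begin{equation}\label{eq:ball}
\pr\Big(\ell\,\GV\big(d(\mathbf B,\bb')/\ell\big)\ge s\Big)\le2^{-s}.
\end{equation}

\subsection{Proof of Claim~\ref{cl:compare}}

For $p\le p_1$ the claim holds because $p_1<3/7$ and $\log(9/2)<1/\log(4/3)$.

For $p>p_1$, the rate $x=R_L(p)$ is defined in \cite[Theorem 2]{BS} as the solution in $[0,(3p-1)/2]$ of $x=(1-x)\GV(\xi)$, where $\xi=(p-x)/(1-x)$. Thus $1/3\le\xi<1/2$. Since $1-\xi=(1-p)/(1-x)$, we have
\[
x=(1-p)\psi(\xi),\qquad\text{where }\psi(\xi)=\frac{\GV(\xi)}{1-\xi},\qquad\psi'(\xi)=\frac{1+\log\xi}{(1-\xi)^2}<0 .
\]

If $p<3/7$, we use $x\le(1-p)\psi(1/3)$. This affine function of $p$ is below $1-p\log(9/2)$ at $p=0$ and equal to it at $p=3/7$. Hence $x<R_0(p)$.

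If $p\ge3/7$, we use $p=(1-x)f(\xi)<(1-x)/2$. This gives $\xi>1-(1-p)/(2p)=\delta_p$. Hence $x<(1-p)\psi(\delta_p)=2p\GV(\delta_p)=R_0(p)$. \qed

\subsection{Proof of Lemma~\ref{lem:typeI}}

Fix $j,m,s_0,\dots,s_{j-1},\by$. For large $n$ there are at most $(k+1)2^n2^{\gamma n}3^n\le2^{4n}$ such choices. Put $L=2^{\Delta(\by)^++2\gamma n}$.

Each $m'\ne m$ has at most $2^{\gamma n}$ codewords, each uniformly distributed. So $m'\in\mL(m,\by)$ with probability at most $2^{\gamma n-t_j+\sharp(\by)}$, and these events are independent for different $m'$. The expected size of $\mL(m,\by)$ is thus at most $2^{\Delta(\by)+\gamma n+1}$. By the Chernoff bound, for large $n$,
\[
\pr\big(|\mL(m,\by)|\ge L\big)\le(2e\cdot2^{-\gamma n})^L\le2^{-2^{2\gamma n}} .
\]

Now condition on the codewords of all $m'\ne m$, and suppose that $|\mL(m,\by)|<L$. This determines $\mF(m,\by)$. By \eqref{eq:ball}, its density in $\{0,1\}^{\ell_j}$ is at most
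\[
L\cdot2^{\gamma n}\cdot2^{-\Delta(\by)^+-5\gamma n}=2^{-2\gamma n}.
\]
The $N$ strings $\bc_j(m,s_0,\dots,s_j)$, $s_j\in[N]$, are still independent and uniform. The probability that at least $K_0$ of them lie in $\mF(m,\by)$ is at most $(N2^{-2\gamma n})^{K_0}\le2^{-5n}$. A union bound over the $2^{4n}$ choices completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:typeII}}

Fix $m$, and reveal the codewords of $(m,s_0)$ in increasing order of $s_0$. Given those revealed earlier, each codeword of $(m,s_0)$ is uniform on its last $n-t_0\ge2p'n$ positions. By \eqref{eq:ball} and the third condition in \eqref{eq:gamma}, it lies within distance $pn$ of a given earlier codeword with probability at most $2^{-5\gamma n}$.

There are at most $2^{2\gamma n}$ pairs of codewords to consider. So $s_0$ is confusable with conditional probability at most $2^{-3\gamma n}$. The probability that at least $K_0$ values are confusable is therefore at most $(N2^{-3\gamma n})^{K_0}\le2^{-10n}$. A union bound over $m$ completes the proof. \qed

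\begin{thebibliography}{99}

\bibitem{AG} O.~Alrabiah and V.~Guruswami. Binary code rate bounds via classical--quantum channels. arXiv:2608.09347, 2026.

\bibitem{Barg} A.~Barg. Comments on the recent improvements of the MRRW bounds. arXiv:2609.01860, 2026.

\bibitem{Bas} L.~A. Bassalygo. New upper bounds for error-correcting codes. \emph{Problems of Information Transmission}, 1(4), 1965.

\bibitem{BS} R.~Bassily and A.~Smith. Causal erasure channels. In \emph{SODA}, 2014. arXiv:1409.3893.

\bibitem{CJL} Z.~Chen, S.~Jaggi and M.~Langberg. A characterization of the capacity of online (causal) binary channels. In \emph{STOC}, 2015. arXiv:1412.6376.

\bibitem{DJLS13} B.~K. Dey, S.~Jaggi, M.~Langberg and A.~D. Sarwate. Upper bounds on the capacity of binary channels with causal adversaries. \emph{IEEE Trans. Inform. Theory}, 59(6), 2013. arXiv:1204.2587.

\bibitem{DJLS16} B.~K. Dey, S.~Jaggi, M.~Langberg and A.~D. Sarwate. The benefit of a 1-bit jump-start, and the necessity of stochastic encoding, in jamming channels. arXiv:1602.02384, 2016.

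\bibitem{FT} J.~Friedman and J.-P. Tillich. Generalized Alon--Boppana theorems and error-correcting codes. \emph{SIAM J. Discrete Math.}, 19(3), 2005.

\bibitem{HL} I.~Haviv and M.~Langberg. Beating the Gilbert--Varshamov bound for online channels. In \emph{ISIT}, 2011.

\bibitem{JV} T.~Jiang and A.~Vardy. Asymptotic improvement of the Gilbert--Varshamov bound on the size of binary codes. \emph{IEEE Trans. Inform. Theory}, 50(8), 2004.

\bibitem{LJD} M.~Langberg, S.~Jaggi and B.~K. Dey. Binary causal-adversary channels. In \emph{ISIT}, 2009. arXiv:0901.1853.

\bibitem{LKJLS} S.~Li, P.~Krishnan, S.~Jaggi, M.~Langberg and A.~D. Sarwate. Computationally efficient codes for adversarial binary-erasure channels. In \emph{ISIT}, 2023.

\bibitem{MRRW} R.~J. McEliece, E.~R. Rodemich, H.~Rumsey and L.~R. Welch. New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities. \emph{IEEE Trans. Inform. Theory}, 23(2), 1977.

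\bibitem{NS} M.~Navon and A.~Samorodnitsky. Linear programming bounds for codes via a covering argument. \emph{Discrete Comput. Geom.}, 41(2), 2009.

\bibitem{Sag} M.~Saglam. Linear codes exceeding the Gilbert--Varshamov bound. arXiv:2612.08065, 2026.

\end{thebibliography}

\end{document}
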